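\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbf{p}}
\def\QQ{\mathbf{q}}
\def\RR{\mathbf{r}}
\def\SS{\mathbf{s}}
\def\MM{\mathbf{m}}
\def\FF{\mathcal{F}}
\def\UU{\mathcal{U}}
\def\OO{\mathcal{O}}

\begin{document}
\title[A converse to the integrality theorem]{A converse to the integrality theorem for dissections of trapezoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a trapezoid is cut into triangles, the area on one side of a diagonal is integral over any ring containing the areas of the pieces. We prove that this theorem of Abrams and Pommersheim is the only obstruction. If $\Lambda\ne\Z$ is a subring of $\R$, then a trapezoid with area in $\Lambda$ can be cut into triangles with areas in $\Lambda$ exactly when the area on one side of a diagonal is integral over $\Lambda$.

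Consequently, if the parallel sides have algebraic ratio $a$ and $n$ is large, the trapezoid can be cut into $n$ triangles of equal area exactly when $n/(1+a)$ is an algebraic integer. We also show that every polygon with algebraic vertices can be cut into triangles of equal area, and we extend the integrality theorems for parallelograms to all balanced polygons.
\end{abstract}

\maketitle

\section{Introduction}

We study which rings can contain the areas of the pieces when a plane polygon is cut into triangles. For a subring $\Lambda$ of $\R$, a \emph{$\Lambda$-dissection} of a polygon is a tiling of it by finitely many triangles with areas in $\Lambda$. An \emph{equidissection} is a tiling by triangles of equal area.

\begin{thm}\label{thm:ring}
Let $\Lambda\neq\Z$ be a subring of $\R$ and let $T=\PP\QQ\RR\SS$ be a trapezoid. Then $T$ has a $\Lambda$-dissection if and only if the area of $T$ lies in $\Lambda$ and the area of $\PP\QQ\SS$ is integral over $\Lambda$.
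\end{thm}

For the ring $\Z$ the criterion holds once the area is large. Let $T(a)$ be a trapezoid whose parallel sides have ratio $a$.

\begin{thm}\label{thm:spectrum}
Let $a>0$ be algebraic. For all sufficiently large $n$, the trapezoid $T(a)$ has an equidissection into $n$ triangles if and only if $n/(1+a)$ is an algebraic integer.
\end{thm}

The ``only if'' direction of both statements follows from the theorem of Abrams and Pommersheim \cite[Theorem 1]{AP}: if $T$ is dissected into triangles of areas $a_1,\dots,a_n$, then the area of $\PP\QQ\SS$ is integral over $\Z[a_1,\dots,a_n]$. That theorem generalizes Monsky's theorem on the square \cite{monsky}, and its equal-area case is already in \cite{JM}. The new part is the ``if'' direction.

The closest earlier result is due to Jepsen and Monsky \cite{JM}. They proved Theorem \ref{thm:spectrum} when $a$ has degree $2$ or $3$ and all conjugates of $a$ have positive real part. Kasimatis and Stein \cite{KS} had settled the rational case and shown that $T(a)$ has no equidissection when $a$ is transcendental. It has been conjectured that a positivity condition on the conjugates governs existence in every degree; see \cite{JM,stein} for this circle of questions. Theorem \ref{thm:spectrum} shows that no such condition is needed: \emph{$T(a)$ has an equidissection if and only if $a$ is algebraic.} For instance $T(\sqrt2)$ can be cut into $n$ triangles of equal area for every large $n$. It cannot be cut into two, so $\Z$ must be excluded from Theorem \ref{thm:ring}.

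Most of the work goes into the case of a field, where the shape of the polygon does not matter.

\begin{thm}\label{thm:field}
Let $F$ be a subfield of $\R$. A simple polygon whose area lies in $F$ and whose vertices have coordinates algebraic over $F$ has an $F$-dissection. In particular, every simple polygon with algebraic vertices has an equidissection.
\end{thm}

Our last result extends the two statements about parallelograms in \cite{AP}. A polygon is \emph{balanced} if, for each direction, its oriented sides in that direction sum to zero.

\begin{thm}\label{thm:balanced}
Suppose a balanced polygon of area $\sigma$ is dissected into triangles of areas $a_1,\dots,a_n$. Then $\sigma/2$ is integral over $\Z[a_1,\dots,a_n]$, and $a_n$ is integral over $\Z[a_1,\dots,a_{n-1}]$.
\end{thm}

The first assertion implies Stein's conjecture that a balanced polygon has no odd equidissection. Krachun \cite{krachun} recently proved that conjecture, building on work of Rudenko \cite{rudenko}. His argument gives $\nu(\sigma)>\min\nu(a_i)$ for discrete valuations $\nu$ above $2$. Integrality is the stronger inequality $\nu(\sigma)\ge\nu(2)+\min\nu(a_i)$ for all valuations.

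\begin{remark}
We give no bound on how large $n$ must be in Theorem \ref{thm:spectrum}. For polygons other than trapezoids, we do not determine which numbers of triangles occur.
\end{remark}

The difficulty in Theorem \ref{thm:field} is that every Galois conjugate of a dissection is a configuration in $\C^2$ with the same positive areas, so all conjugates must be constructed at once. We start from a rectangle and deform it in small steps, applying an area-preserving polynomial map and adding a thin collar at each step. The use of compositions of shears for this purpose comes from Anders\'en--Lempert theory \cite{andersen,AL}, and in particular from Forstneri\v c's work on closed curves \cite{forstneric}. No results from those papers are assumed.

\section{Fillings of Polygons}

In this section we introduce a formal version of dissection and show that it survives small perturbations.

Fix a subfield $F\subset\R$. The letter $k$ denotes a finite extension of $F$ inside $\R$, and $k_\infty=k\otimes_F\R$. This algebra is a product of copies of $\R$ and $\C$, which we call the \emph{places} of $k$. The components of an element of $k$ are its conjugates over $F$. An $F$-basis of $k$ is an $\R$-basis of $k_\infty$, so $k$ is dense in $k_\infty$. Unless we say otherwise, ``near'', ``small'' and $O(\cdot)$ refer to the maximum norm on $k_\infty$, so they are conditions at every place.

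A \emph{$k$-polygon} $C=p_1\cdots p_m$ is a cyclic sequence of points of $k^2$. We identify it with the formal sum of its directed edges, with the conventions $(p,q)=-(q,p)$ and $(p,p)=0$. Its area is $[p_1\cdots p_m]=\frac12\sum\det(p_i,p_{i+1})$. More generally, the area of a closed piecewise polynomial curve is $\frac12\oint\det(z,dz)$. We write $C^\sharp$ for the polygon obtained by inserting the midpoint of each edge.

A \emph{filling} of a polygon, or of an integer combination of polygons, is an expression of it as a sum of triangles whose areas lie in $F_{>0}$ and whose coordinates are real and algebraic over $F$. Sums of fillable polygons are fillable, and affine maps over $k$ with determinant in $F_{>0}$ preserve fillability. A filling of a simple counterclockwise polygon is an $F$-dissection, because the winding numbers of the triangles about a general point are $0$ or $1$ and add up to that of the polygon.

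A family of polygons has \emph{regular} fillings if the areas of the triangles are given by one finite list of rational functions over $F$, with nonvanishing denominators, of the coordinates of the polygon. Here coordinates are expanded in an $F$-basis of $k$. Dividing by a nonzero element of $k$ and solving a nonsingular linear system are regular operations in this sense.

For a quadrilateral $\PP\QQ\RR\SS$ put
$$U=[\PP\QQ\RR],\qquad V=[\PP\QQ\SS],\qquad \sigma=[\PP\QQ\RR\SS].$$
If $U\ne0$, then \emph{peeling at $\QQ$ with areas $(A,B)$} replaces $\QQ$ by
$$\QQ^*=\QQ+\frac{A(\RR-\QQ)+B(\PP-\QQ)}{U}.$$
The old quadrilateral is the sum of the new one and the triangles $\PP\QQ\QQ^*$ and $\QQ\RR\QQ^*$, which have areas $A$ and $B$. The new invariants are
\begin{equation}\label{eq:peel}
U^*=U-A-B,\quad V^*=\frac{U^*V+A(\sigma-U)}{U},\quad \sigma^*=\sigma-A-B.
\end{equation}
If $U^*\neq0$, then peeling with $(-A,-B)$ undoes the move. Peeling at the other vertices is defined in the same way. Formula \eqref{eq:peel} then holds with the pair $(U,V)$ replaced by $(\sigma-U,V)$ at $\SS$, by $(V,U)$ at $\PP$, and by $(\sigma-V,U)$ at $\RR$. The triangle of area $A$ lies on the side $\SS\PP$, $\PP\QQ$, $\QQ\RR$, respectively.

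Repeated peeling at one vertex gives the triangulations called the diagonal case in \cite{AP14}. They are the basis of the next lemma.

\begin{lem}\label{lem:quad}
Let $C=\PP\QQ\RR\SS$ be a $k$-quadrilateral with $[\PP\QQ\SS]$ and $[\QQ\RR\SS]$ in $F_{>0}$. Then the $k$-quadrilaterals near $C$ with area in $F$ have regular fillings.
\end{lem}

\begin{proof}
Let $D=[k:F]$. First consider any $k$-quadrilateral of area $1$, and rational numbers $0=t_0<\dots<t_{D+1}=1$ different from $U$. Peel at $\QQ$ repeatedly, the $j$th time with areas $(t_j-t_{j-1})(\theta_j,1-\theta_j)$. By \eqref{eq:peel} the successive values of $V$ satisfy
$$\frac{V_j}{U-t_j}=\frac{V_{j-1}}{U-t_{j-1}}+\theta_j(1-U)\left(\frac1{U-t_j}-\frac1{U-t_{j-1}}\right).$$
Put $\theta_j=\frac12+c_j+\dots+c_D$, so that $\theta_{D+1}=\frac12$. The condition $V_{D+1}=0$ becomes
\begin{equation}\label{eq:diag}
\sum_{i=1}^D c_i\left(\frac1{U-t_i}-\frac1U\right)=\frac{\frac12-V}{U(1-U)}.
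\end{equation}
When it holds, the final position $\QQ^*$ of $\QQ$ is $\SS$, because $\QQ^*-\SS$ is parallel to both $\RR-\PP$ and $\SS-\PP$. The remaining quadrilateral is then formally zero. So any solution $c\in F^D$ of \eqref{eq:diag} with $\sum|c_i|<\frac12$ gives a filling.

Choose $w\notin\Z$ with $k=F(w)$. The elements $1/(w-i)$, $1\le i\le D$, form an $F$-basis of $k$, since $w$ satisfies no equation of degree less than $D$. For a small rational $\eta>0$ set $t_i=\frac12+i\eta$ for $1\le i\le D$, and $u=\frac12+\eta w$. When $U=u$, equation \eqref{eq:diag} reads
$$\sum_{i=1}^D c_i\left(\frac1{w-i}-\frac\eta u\right)=\eta\,\frac{\frac12-V}{u(1-u)}.$$
For $V\in\{0,1\}$ this is a nonsingular linear system over $F$ with solution $O(\eta)$. Fix $\eta$ so that $\sum|c_i|<\frac12$ in both cases. By continuity and scaling, the $k$-quadrilaterals with $\sigma\in F_{>0}$ and $(U/\sigma,V/\sigma)$ near $(u,0)$ or $(u,1)$ have regular fillings.

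Now return to $C$ and let $\MM=\QQ+u(\SS-\QQ)$. Then $C=\PP\QQ\MM\SS+\MM\QQ\RR\SS$. The two summands have areas in $F_{>0}$, and their values of $(U/\sigma,V/\sigma)$ are $(u,1)$ and $(u,0)$. When $C$ is perturbed, move $\MM$ so that $[\PP\QQ\MM]$ and $[\PP\QQ\MM\SS]$ do not change. These are two independent linear conditions on $\MM$. Both summands still have area in $F$, so the previous paragraph applies to them.
\end{proof}

\begin{prop}\label{prop:open}
Let a finite connected oriented triangulated surface be drawn in $k^2$ so that all triangles have areas in $F_{>0}$, and let $C$ be its boundary. Then the small perturbations of $C^\sharp$ with vertices in $k^2$ and total area in $F$ have regular fillings.
\end{prop}

\begin{proof}
Insert the midpoints of all edges, so that each triangle becomes a hexagon. Cut each hexagon into three quadrilaterals by joining its centroid to the three midpoints. Lemma \ref{lem:quad} applies to each quadrilateral, since a diagonal cuts it into two sixths of the triangle.

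Now perturb the boundary. Choose a rooted spanning tree of the dual graph. Working from the leaves to the root, restore the area of each hexagon other than the root by moving the midpoint it shares with its parent, in a fixed direction transverse to that edge. The area of the root hexagon then lies in $F$ because the total area does. Next move each centroid so that its three quadrilaterals have equal areas. This imposes two independent linear conditions, since the three midpoints are not collinear. All these moves are small and regular, and each quadrilateral now has area in $F$. Lemma \ref{lem:quad} completes the proof.
\end{proof}

\section{Fillings of Curved Polygons}

In this section we fill two kinds of regions with curved sides, after replacing each curve by a polygonal path that encloses the same area.

Let $\gamma\in k[s]^2$ be an arc, $0\le s\le1$, whose derivative is nowhere zero at any place. An \emph{$n$th approximant} of $\gamma$ is a polygonal path through the points $\gamma(j/2^n)$, with one further point of $k^2$ between each consecutive pair. That point must lie within $O(4^{-n})$ of the midpoint of the chord, and the two edges through it together with the reversed subarc must enclose area zero.

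Approximants exist. The area between a subarc and its chord $d$ is $O(8^{-n})$, and $d$ has length at least a constant times $2^{-n}$ at each place. Hence $\det(d,v)=1$ has a solution $v=O(2^n)$, which by density may be taken in $k^2$. We move the midpoint by the appropriate multiple of $v$. The next two lemmas hold for any choice of a sequence of approximants.

\begin{lem}\label{lem:image}
Let $Q$ be a $k$-quadrilateral with no three vertices collinear and with $Q^\sharp$ fillable. Let $\Phi$ be a polynomial map of the plane over $k$ with Jacobian $1$. For large $n$, the polygon formed by the $n$th approximants of the images of the four sides is fillable.
\end{lem}

\begin{proof}
Enlarge $k$ to contain the coordinates of a filling of $Q^\sharp$. Subdivide each triangle into $4^{n-1}$ congruent triangles, so that each side of $Q$ is cut into $2^n$ parts. Replace the image of every small edge by a path with two edges as above, using the given paths on the boundary.

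A small triangle $abc$ yields a hexagon whose area equals that of the curve $\Phi(abc)$. By Green's theorem this is $[abc]\in F_{>0}$. The affine map
$$L(s,t)=\Phi(a)+D\Phi(a)\bigl(s(b-a)+t(c-a)\bigr)$$
has determinant $2[abc]$, and the linear part of its inverse is $O(2^n)$. So $L^{-1}$ takes the hexagon to within $O(2^{-n})$ of $\Delta^\sharp$, where $\Delta$ is the standard triangle. The estimate is uniform, because the small triangles have finitely many shapes and lie in a bounded subset of $k_\infty^2$. For large $n$ all the hexagons are fillable by Proposition \ref{prop:open}, and their sum is the required polygon.
\end{proof}

\begin{lem}\label{lem:square}
There is an $\epsilon>0$, depending only on $k$ and $F$, with the following property. Let $\gamma\in k[s]^2$ be within $\epsilon$ of $s\mapsto(s,0)$ in the $C^1$ norm on $[0,1]$. Suppose that $\gamma$, followed by segments to $(1,1)$, $(0,1)$ and $\gamma(0)$, encloses area $1$.

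Replace $\gamma$ by its $n$th approximant. Subdivide the two lateral sides at the fractions $2^{-1},\dots,2^{-n}$ of the way from $\gamma$, and insert midpoints in the top side and in each lateral piece. For large $n$ the resulting polygon is fillable.
\end{lem}

\begin{proof}
The map $G(s,t)=(1-t)\gamma(s)+t(s,1)$ is within $O(\epsilon)$ of the identity in $C^1$ on the unit square. For a dyadic interval $I=[a,b]$ of length $h$, let $R_I$ be the closed curve that follows $\gamma|_I$ and then runs straight to $G(b,h)$, $m_I$, $G(a,h)$ and $\gamma(a)$. If $m_I$ is the midpoint of its two neighbors, then $R_I$ has area $h^2(1+O(\epsilon))$. Move $m_I$ vertically by $O(\epsilon h)$ so that the area is exactly $h^2$. By hypothesis $m_{[0,1]}$ does not move.

Suppose $h>2^{-n}$, and let $I'=[a,c]$ and $I''=[c,b]$ be the halves of $I$. Let $W_I$ be the polygon with the ten vertices
\begin{gather*}
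G(a,\tfrac h2),\ m_{I'},\ G(c,\tfrac h2),\ m_{I''},\ G(b,\tfrac h2),\\
G(b,\tfrac{3h}4),\ G(b,h),\ m_I,\ G(a,h),\ G(a,\tfrac{3h}4).
\end{gather*}
Since $G$ is affine in $t$, the area of $W_I$ is that of $R_I-R_{I'}-R_{I''}$, namely $h^2/2$. After translation by $-\gamma(a)$ and scaling by $1/h$, it is within $O(\epsilon)$ of $C^\sharp$, uniformly in $I$. Here $C$ is the rectangle $[0,1]\times[\frac12,1]$ with an extra vertex at $(\frac12,\frac12)$.

If $h=2^{-n}$, obtain $W_I$ from $R_I$ by using the approximant in place of $\gamma|_I$ and inserting the midpoints of the lateral sides. It has area $h^2$. After the same rescaling it is within $O(\epsilon)+O(2^{-n})$ of $C^\sharp$, where $C$ is now the unit square.

Both polygons $C$ have triangulations with positive rational areas. So for small $\epsilon$ and large $n$ every $W_I$ is fillable by Proposition \ref{prop:open}. The sum of the $W_I$ is the polygon in the statement.
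\end{proof}

\section{Dissections over a Field}

In this section we prove Theorem \ref{thm:field}. For quadrilaterals we prove a stronger version, which controls the areas under deformation and is needed for Theorem \ref{thm:ring}.

\begin{thm}[Theorem 3+]\label{thm:plus}
Let $Q$ be a strictly convex counterclockwise $k$-quadrilateral with area in $F$. As $Q'$ ranges over the $k$-quadrilaterals near $Q$ with area in $F$, the polygons $(Q')^\sharp$ have regular fillings.
\end{thm}

Convexity is required only in the given real plane. Nothing is assumed about the conjugates of $Q$.

Let $\FF$ be the set of $k$-quadrilaterals $Q$ such that $Q^\sharp$ is fillable, and let $\overline\FF$ be its closure in $(k_\infty^2)^4$. Let $\UU\subset(k_\infty^2)^4$ be the open set of quadrilaterals such that, at every place, any three vertices span a nonzero area and opposite sides are disjoint as real segments. We parameterize the sides of $p_1p_2p_3p_4$ by
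$$c_j(s)=p_{j+1}+sd_j,\qquad d_j=p_j-p_{j+1},$$
with indices modulo $4$.

\begin{lem}\label{lem:H}
Let $Q\in\UU$, and let $h_1,\dots,h_4\in k_\infty[s]$ satisfy $h_j(0)=h_{j+1}(1)$. Then there is $H\in k_\infty[x,y]$ such that the polynomials $e_j=H\circ c_j-h_j$ vanish at $0$ and $1$ and are as small as we wish in $C^2$ on $[0,1]$.
\end{lem}

\begin{proof}
We work at one place, over $\R$ or $\C$. The sides span four distinct lines $\ell_j$, no three of them concurrent. Suppose $\ell_1$ and $\ell_3$ meet at $c_1(s_1)=c_3(s_3)$. As the sides are disjoint, we may assume $s_1\notin[0,1]$. Let $z$ be the center of a closed disk containing $[0,1]$ but not $s_1$, with $z=\frac12$ if $s_1$ is real. Put $e_3=0$ and
$$e_1(s)=\bigl(h_3(s_3)-h_1(s_1)\bigr)\frac{s(1-s)}{s_1(1-s_1)}\left(\frac{s-z}{s_1-z}\right)^N.$$
This tends to $0$ in $C^2$ as $N\to\infty$. If the two lines are parallel, put $e_1=e_3=0$. Treat $\ell_2$ and $\ell_4$ in the same way.

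The functions $h_j+e_j$ on the four lines now agree at every intersection point, and we extend them one line at a time. If $H$ is correct on $\ell_1,\dots,\ell_{j-1}$, then its error on $\ell_j$ vanishes where $\ell_j$ meets these lines. The error can therefore be removed by adding a polynomial multiple of the product of their equations.
\end{proof}

The main step says that $\overline\FF$ can be followed, to first order, in any direction in which the area grows at the same positive rate at all places.

\begin{prop}\label{prop:step}
Let $Q\in\UU\cap\overline\FF$, and let $\xi=(\xi_1,\dots,\xi_4)\in(k_\infty^2)^4$ satisfy $d\Area_Q(\xi)=4$. Then $\dist(Q+\delta\xi,\FF)=O(\delta^2)$ as $\delta\to0^+$.
\end{prop}

\begin{proof}
Put $\zeta_j(s)=(1-s)\xi_{j+1}+s\xi_j$. Since
$$\sum_j\int_0^1\det(d_j,\zeta_j)\,ds=d\Area_Q(\xi)=4,$$
there are polynomials $h_j$ with $h_j'=\det(d_j,\zeta_j)-1$ and $h_j(0)=h_{j+1}(1)$. Choose $H$ by Lemma \ref{lem:H} so that $e_j'$ and $e_j''$ are smaller than $\epsilon/2$, where $\epsilon$ comes from Lemma \ref{lem:square}. The vector field $X=(-H_y,H_x)$ satisfies $\det(d_j,X\circ c_j)=(H\circ c_j)'$, so
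\begin{equation}\label{eq:width}
\det(d_j,\zeta_j-X\circ c_j)=1-e_j'.
\end{equation}
From now on implied constants may depend on $Q$, $\xi$ and $H$. By continuity it suffices to treat rational $\delta$.

Powers of rational linear forms span all polynomials, so $H=\sum b_if_i^{n_i}$ with $b_i\in k_\infty$ and $f_i$ rational linear forms. Choose $\tilde b_i\in k$ within $\delta$ of $b_i$, and let $X_i$ be the vector field obtained from $\tilde b_if_i^{n_i}$ as $X$ was from $H$. Each map $z\mapsto z+\delta X_i(z)$ is a shear with Jacobian $1$. Their composite $\Phi$ is defined over $k$, has bounded degree, and satisfies $\Phi=\mathrm{id}+\delta X+O(\delta^2)$ coefficient by coefficient.

Choose $\tilde Q\in\FF$ and a $k$-quadrilateral $\hat Q$ with
$$\tilde Q=Q+O(\delta^2),\qquad \hat Q=Q+\delta\xi+O(\delta^2).$$
We mark their vertices and sides with tildes and hats. Let $K_j$ be the closed curve that follows $\Phi\circ\tilde c_j$ and then runs straight to $\hat p_j$, to $\hat p_{j+1}$, and back to its start. The four curves $K_j$ form a collar between $\Phi(\tilde Q)$ and $\hat Q$.

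Let $v_j=\hat d_{j+1}/\det(\hat d_j,\hat d_{j+1})$, which is bounded. The affine map $L_j(s,t)=\hat c_j(s)+(t-1)\delta v_j$ has determinant $\delta$. We have
$$\hat c_j-\Phi\circ\tilde c_j=\delta(\zeta_j-X\circ c_j)+O(\delta^2).$$
Expanding this in the basis $\hat d_j,\delta v_j$ and using \eqref{eq:width} gives
\begin{equation}\label{eq:cell}
L_j^{-1}\Phi\,\tilde c_j(s)=(s,e_j'(s))+O(\delta)\quad\text{in }C^1.
\end{equation}
As $\int_0^1e_j'=0$, the area of $K_j$ is $\delta+O(\delta^2)$.

We now make these areas exact. The vertex $\hat p_j$ belongs only to $K_{j-1}$ and $K_j$. Moving it by $\tau(\Phi(\tilde p_j)-\hat p_{j-1})$ leaves the area of $K_{j-1}$ unchanged, and changes that of $K_j$ by $\tau([p_{j-1}p_jp_{j+1}]+O(\delta))$. The coefficient of $\tau$ has a bounded inverse because $Q\in\UU$. Four such moves, each with $\tau\in k$ of size $O(\delta^2)$, give every $K_j$ area exactly $\delta$. The new $\hat Q$ is still $Q+\delta\xi+O(\delta^2)$, so \eqref{eq:cell} holds for it too.

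For small $\delta$, Lemma \ref{lem:square} now applies to each $L_j^{-1}K_j$, and Lemma \ref{lem:image} applies to $\tilde Q$ and $\Phi$. Use the same approximants and the same large $n$ in all five fillings. In their sum the approximants and the lateral sides cancel, leaving $\hat Q^\sharp$. Hence $\hat Q\in\FF$.
\end{proof}

\begin{prop}\label{prop:dense}
Let $Q\in(k_\infty^2)^4$ have the same positive real area $\sigma$ at every place, and be strictly convex at every real place. Then $Q\in\overline\FF$.
\end{prop}

\begin{proof}
Let $\UU^+$ consist of the members of $\UU$ that are convex and counterclockwise at each real place and have nonzero area at each complex place. At a complex place, the excluded quadrilaterals form a closed semialgebraic subset of $\C^8$ of real codimension at least $2$. Indeed, the vanishing of an area is a complex equation, and the meeting of two sides imposes four real equations with two real parameters. At a real place the allowed set is also connected, so $\UU^+$ is connected. By perturbing $Q$ at the complex places and rescaling its $x$-coordinates to restore the area, we may assume $Q\in\UU^+$.

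Choose a rational $\tau_0\in(0,\sigma/4)$ and a smooth path $Q(\tau)$ in $\UU^+$, $\tau_0\le\tau\le\sigma/4$, from the unit square to $Q$. Multiply the $x$-coordinates by $4\tau/\Area Q(\tau)$. The new path lies in $\UU$, has area $4\tau$, and ends at $Q$. It starts at a rational rectangle, which belongs to $\FF$.

We finish as in Nagumo's invariance theorem \cite{nagumo}. Let $\rho(\tau)=\dist(Q(\tau),\FF)$, and let $Z\in\overline\FF$ be a nearest point to $Q(\tau)$. If $\rho(\tau)$ is below a constant depending on the path, then $Z\in\UU$ and $d\Area_Z(\dot Q(\tau))=4+O(\rho(\tau))$ is invertible. Apply Proposition \ref{prop:step} at $Z$ with
$$\xi=\frac{4\dot Q(\tau)}{d\Area_Z(\dot Q(\tau))}=\dot Q(\tau)+O(\rho(\tau)).$$
It gives $\rho(\tau+\delta)\le(1+M\delta)\rho(\tau)+o(\delta)$, where $M$ depends only on the path. Since $\rho$ is continuous and $\rho(\tau_0)=0$, Gronwall's inequality shows that $\rho$ vanishes identically.
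\end{proof}

We now prove Theorem 3+ and deduce Theorem \ref{thm:field}.

\begin{proof}[Proof of Theorem 3+]
Peel $Q$ at each of its four vertices in turn, with small positive rational areas. This produces a strictly convex $k$-quadrilateral $Q_0$ and a triangulated annulus with boundary $Q-Q_0$.

By density there is $\beta\in k$ that is positive at the given real place and negative at all other real places. Replace $k$ by $k(\sqrt\beta)$. Every real place of the new field restricts to the given one on the old field, so $Q_0$ is strictly convex at all of them. By Proposition \ref{prop:dense} there is $Q_1\in\FF$ as near to $Q_0$ as we like. Fix one near enough for Proposition \ref{prop:open} to apply to the annulus. Then the differences $(Q')^\sharp-Q_1^\sharp$ have regular fillings, and we add a fixed filling of $Q_1^\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
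Triangulate the polygon by diagonals. Choose elements of $F$ that are close in $\R$ to the areas of the triangles and have the same sum. As in the proof of Proposition \ref{prop:open}, move the midpoints of the diagonals so that the hexagons have these areas, and then move the centroids to trisect them. The new points are algebraic over $F$, and the moves are small in the real plane. The polygon is now tiled by strictly convex quadrilaterals with areas in $F$, and Theorem 3+ applies to each.

For the last assertion, rescale the $x$-axis to make the area $1$ and take $F=\Q$. If $n$ is a common denominator of the areas, each triangle can be cut into triangles of area $1/n$.
\end{proof}

\section{Dissections of Trapezoids}

In this section we prove Theorems \ref{thm:ring} and \ref{thm:spectrum}. We describe a quadrilateral by its triple $(U,V,\sigma)$. If $U\ne0$, then up to an area-preserving affine map its vertices are
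$$(0,0),\quad(1,0),\quad(0,2U),\quad(1-\sigma/U,\,2V).$$
A trapezoid with $\PP\QQ$ parallel to $\SS\RR$ has a triple $(u,u,\sigma)$ with $0<u<\sigma$. Each diagonal cuts it into triangles of areas $u$ and $\sigma-u$, so the condition in Theorem \ref{thm:ring} does not depend on the labeling.

Integrality enters only through the following lemma, in which peeled areas may have either sign.

\begin{lem}\label{lem:signed}
Let $0<u<\sigma$, with $\sigma\in\Lambda$ and $u$ integral over $\Lambda$. For each positive $\lambda\in\Lambda$, some sequence of peelings with areas in $\Lambda$ takes $(u,u,\sigma)$ to $(\lambda u,\lambda u,\lambda\sigma)$.
\end{lem}

\begin{proof}
Consider a triple $(U,V,0)$ with $U>0$, and put $\rho=1+1/U$. By \eqref{eq:peel}, the following moves change only $V$.
\begin{enumerate}
\item Peeling at $\QQ$ with $(A,-A)$ replaces $V$ by $V-A$.
\item Peeling at $\QQ$ with $(A,-1-A)$ and then with $(0,1)$ replaces $V$ by $V-A/\rho$.
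\item If $V\neq0$, peel at $\QQ$ with $(0,-1)$, at $\SS$ with $(0,1)$, and at $\PP$ with $(1,-1)$. The successive triples are $(U+1,\rho V,1)$, $(U+1,\rho^2V,0)$ and $(U,\rho^2V,0)$.
\end{enumerate}
The third move can be reversed, so we can multiply $V$ by $\rho^{\pm2}$; when $V=0$ this requires no move. Conjugating the first two moves by these multiplications, we can add to $V$ any element of $\Lambda\rho^i$, for any $i$. Hence we can add any element of $\Lambda[\rho]=\Lambda[1/U]$. By symmetry, when $V>0$ we can add any element of $\Lambda[1/V]$ to $U$.

Dividing a monic equation for $u$ by a power of $u$ shows that
$$u\in\Lambda[1/u]\subset\Lambda[1/(\lambda u)].$$
This gives the two middle steps of the chain
$$(u,u,\sigma)\to(u,u,0)\to(u,\lambda u,0)\to(\lambda u,\lambda u,0)\to(\lambda u,\lambda u,\lambda\sigma).$$
The first and last steps are peelings at $\RR$ with $(\sigma,0)$ and $(-\lambda\sigma,0)$.
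\end{proof}

We also use a familiar property of trapezoids (see \cite{KS}). The segment dividing both parallel sides in the ratio $\theta:1-\theta$ cuts a trapezoid into two affine copies of itself, with areas scaled by $\theta$ and $1-\theta$.

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Necessity is \cite[Theorem 1]{AP}. For sufficiency, let $z_0=(u,u,\sigma)$ be the triple of $T$, let $F$ be the fraction field of $\Lambda$, and let $k=F(u)$. Since $\Lambda\ne\Z$, it contains a number strictly between $0$ and $1$, so it is dense in $\R$. We will find two dissections whose denominators generate the unit ideal.

By Theorem 3+ there are rational functions $a_1,\dots,a_N$ over $F$ on the $F$-vector space $k\times k\times F$, regular at $z_0$, such that every triple $z$ near $z_0$ has a dissection with areas $a_i(z)$. We may assume they are homogeneous of degree $1$: replace $a_i(z)$ by $t\,a_i(z/t)$, where $t\sigma$ is the last coordinate of $z$. Choose a positive $\lambda\in\Lambda$ with all $\lambda a_i(z_0)\in\Lambda$. Then $T$ has a dissection with areas in $\lambda^{-1}\Lambda$. Moreover each $a_i$ is regular at $\lambda z_0$, with value in $\Lambda$.

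Let $x_0\in\Lambda^m$ be the list of areas in a sequence of peelings from $z_0$ to $\lambda z_0$, as given by Lemma \ref{lem:signed}. For $x\in F^m$, let $\Psi(x)$ be the triple obtained from $z_0$ by peeling at the same vertices with areas $x$. This is a rational map over $F$. It is regular at $0$ and at $x_0$, with values $z_0$ and $\lambda z_0$. If all entries of $x$ are small and positive, then the peeled triangles and the remaining convex quadrilateral tile $T$. So $T$ has a dissection with areas
$$x_1,\dots,x_m,\ a_1(\Psi(x)),\dots,a_N(\Psi(x)).$$

By regularity at $x_0$ we can write $a_i(\Psi(x_0+y))=P_i(y)/E(y)$, where $P_i$ and $E$ are polynomials over $F$ with $E(0)=1$ and $P_i(0)\in\Lambda$. Let $\mu$ be $\lambda$ times a common denominator of all their coefficients. For $y\in\mu\Lambda^m$ we have
$$P_i(y)\in\Lambda,\qquad E(y)\in1+\lambda\Lambda.$$
The set $\mu\Lambda^m$ is dense in $\R^m$. We may therefore choose $y$ in it so that $E(y)\neq0$ and the entries of $x=x_0+y$ are small and positive. Put $\lambda'=|E(y)|$. Then $T$ has a dissection with areas in $\lambda'^{-1}\Lambda$, and $c\lambda+c'\lambda'=1$ for some $c,c'\in\Lambda$.

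We may replace $(c,c')$ by $(c+t\lambda',c'-t\lambda)$ for any $t\in\Lambda$, so by density we can make $c$ and $c'$ positive. Cut $T$ into two affine copies of itself with areas scaled by $c\lambda$ and $c'\lambda'$. Using the first dissection in the first copy and the second in the second gives a $\Lambda$-dissection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
If $T(a)$ is scaled to have area $n$, a diagonal cuts off a triangle of area $n/(1+a)$. So necessity follows from \cite[Theorem 1]{AP}.

The integers $n$ for which $n/(1+a)$ is an algebraic integer are the multiples of some $n_0>0$. Scale $T(a)$ to have area $n_0$, and apply Theorem \ref{thm:ring} with $\Lambda=\Z[1/2]$ and with $\Lambda=\Z[1/3]$. After subdividing, we get equidissections into $2^in_0$ and $3^jn_0$ triangles for some $i,j$. Cutting $T(a)$ into two affine copies of itself shows that the possible numbers of triangles are closed under addition. Since $2^i$ and $3^j$ are coprime, every large multiple of $n_0$ occurs.
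\end{proof}

\section{Integrality for Balanced Polygons}

In this section we prove Theorem \ref{thm:balanced}, independently of the preceding sections. As in \cite{rudenko,krachun}, we encode the dissection as a flow on a trivalent graph. By a \emph{flow} we mean a finite list of triples of vectors in $\R^2$, each triple summing to zero, together with a matching of all the entries into pairs $z,-z$. The triples are the vertices of the graph and the pairs are its edges. The \emph{determinant} of a triple is that of any two of its entries, and is defined up to sign.

Start with the triples of oriented sides of the triangles in the dissection. Because the polygon is balanced, the sides $z_1,\dots,z_r$ in any one direction sum to zero. Let $w_j=z_1+\dots+z_j$, and adjoin the triples $(-w_{j-1},-z_j,w_j)$ for $1<j<r$. All entries can now be matched. After halving the $y$-coordinates, we have a flow whose nonzero determinants are $a_1,\dots,a_n$.

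\begin{proof}[Proof of Theorem \ref{thm:balanced}]
The integral closure of a subring of $\R$ is the intersection of the valuation rings of $\R$ containing it \cite[5.22]{AM}. Let $\OO$ be a valuation ring of $\R$ with maximal ideal $\mathfrak m$, and write its valuation multiplicatively as $|\cdot|$.

For the first assertion we show that if all determinants of a flow lie in $\OO$, then their sum lies in $2\OO$. Signs do not affect this statement. We use induction on the number of vertices. If all $x$-coordinates vanish, there is nothing to prove. Otherwise consider the edges on which $|x|$ is largest. A triple with one such entry has at least two, so these edges contain a cycle.

If the cycle is not a loop, take two consecutive vertices $(e,z_1,z_2)$ and $(-e,z_3,z_4)$, with $e,z_1,z_3$ on the cycle. Replace them by $(z_1,z_3,-z_1-z_3)$ and $(z_2,z_4,z_1+z_3)$, matching the two new entries. The identity
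$$x(e)\det(z_i,z_j)=x(z_i)\det(e,z_j)-x(z_j)\det(e,z_i)$$
shows that every $\det(z_i,z_j)$ lies in $\OO$. Since $\sum z_i=0$, we also have
$$\det(z_1,z_2)+\det(z_3,z_4)=\det(z_1,z_3)+\det(z_2,z_4)+2\det(z_2,z_3).$$
So the sum of the determinants is unchanged modulo $2\OO$. The cycle has become shorter, and $|x|$ is still largest on its edges.

Repeating this, we reach a loop, whose vertex is $(z,-z,0)$. Its zero entry is matched into a vertex $(0,z',-z')$. Both have determinant zero. Delete them, and match the former partners of $z'$ and $-z'$ with each other if they remain. The induction hypothesis applies, and we conclude that $\sigma/2\in\OO$.

For the second assertion, suppose $a_1,\dots,a_{n-1}\in\OO$ but $a_n\notin\OO$. Apply the linear map that takes the triple of the last triangle to $((1,0),(0,1),(-1,-1))$. All other determinants now lie in $\mathfrak m$. Define a function $f$ from $\R^2$ to the additive group $\R/\mathfrak m$ by
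$$f(x,y)=\begin{cases}x \bmod\mathfrak m&\text{if }|y|<|x|,\\0&\text{otherwise.}\end{cases}$$
It is odd, so its sum over all entries of the flow is $0$. Its sum over the triple of the last triangle is $1$.

Consider any other triple on which $f$ is not identically zero. It has an entry $(x_1,y_1)$ with $|x_1|\ge1$ and $|y_1|<|x_1|$. Each entry $(x,y)$ satisfies $|y-xy_1/x_1|<1$, so $|y|<|x|$ whenever $|x|\ge1$. Thus $f(x,y)=x\bmod\mathfrak m$ on all three entries, and the three values sum to $0$. We obtain $1\in\mathfrak m$, a contradiction.
\end{proof}

\end{document}
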